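\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\ehk}{e_{\mathrm{HK}}}

\begin{document}

\title[$F$-signature of triples]{\texorpdfstring{$F$}{F}-signature of triples: Continuity and convexity by rank--nullity}
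\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blickle, Schwede and Tucker proved that the $F$-signature $s(R,\Delta,\fa^t)$ of a triple is Lipschitz continuous in $t$, and convex when $\fa$ is principal. We derive both statements from the definition, by applying the rank--nullity theorem to one linear operator. The argument shows that $\ehk(R/\langle f\rangle)$ is a Lipschitz constant for every non-zero $f\in\fa$. We finish with regular rings, where the same operator gives the optimality of this constant and the lower semi-continuity of $s(R_\fp,f^t)$ in $\fp$.
\end{abstract}

\maketitle

\section{Introduction}

For an $F$-finite local domain $R$ of characteristic $p>0$, the $F$-signature $s(R)$ is the limiting proportion of the module $F^e_*R$ taken up by free summands \cite{SVdB97,HL02,Tuc12}. It is positive exactly when $R$ is strongly $F$-regular \cite{AL03}. Blickle, Schwede and Tucker \cite{BST12} defined a version $s(R,\Delta,\fa^t)$ for triples, in which $R$ is normal, $\Delta$ is an effective $\mathbb{R}$-divisor, $\fa$ is a non-zero ideal and $t\geq 0$ is a real number. The main theorem of their sequel \cite{BST13} asserts that
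\[
t\mapsto s(R,\Delta,\fa^t)
\]
is Lipschitz continuous.

This note gives a simpler proof of that theorem, in the same generality and with a sharper constant.

\begin{theoremA}[Theorem~\ref{thm.Lipschitz}]
For every non-zero $f\in\fa$, the function $t\mapsto s(R,\Delta,\fa^t)$ is Lipschitz on $[0,\infty)$, with constant the Hilbert--Kunz multiplicity $\ehk(R/\langle f\rangle)$.
\end{theoremA}

\noindent
The splitting number attached to $\fa^n$ is the dimension of a space of linear forms on $F^e_*R$. Multiplication by $f$ sends this space into the one attached to $\fa^{n+1}$, and it kills only forms which come from $R/\langle f\rangle$. This bounds the change from $n$ to $n+1$, and Theorem A follows by summing. For principal ideals the same computation gives the change exactly, and we recover the second theorem of \cite{BST13}.

\begin{theoremB}[Theorem~\ref{thm.Convex}]
For every non-zero $f\in R$, the function $t\mapsto s(R,\Delta,f^t)$ is convex on $[0,\infty)$.
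\end{theoremB}

The only earlier proof known to us which covers arbitrary triples is the original one \cite[Section 3]{BST13}. It passes through the following steps, none of which is needed here.
\begin{enumerate}
\item[(a)] Splitting numbers are rewritten as colengths of colon ideals $(I_e^\Delta:\fa^n)$, by \cite[Proposition 3.5]{BST12}.
\item[(b)] The exponent $\lceil t(p^e-1)\rceil$ is replaced by $\lceil tp^e\rceil$, by \cite[Proposition 4.17]{BST12}.
\item[(c)] The ring is reduced to the strongly $F$-regular, hence Cohen--Macaulay, case, and $f$ is extended to a regular sequence of parameters.
\item[(d)] Increments of the form $1/p^c$ are estimated first. Real increments are then reached by monotonicity and, for convexity, by density.
\end{enumerate}
Our proof of continuity uses Nakayama's lemma, rank--nullity, and the degree of the Hilbert--Samuel polynomial. The saving comes from raising the exponent of $\fa$ by one at a time, so that a single inequality handles both the rounding and all real increments.

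The ingredients have precedents. The idea of multiplying by an element of $\fa$ and comparing a kernel with a cokernel comes from \cite{BST13}. Lemma~\ref{lem.Dimension} is one of the descriptions of splitting numbers in \cite[Proposition 3.5]{BST12}; we prove it directly. Polstra and Tucker bound a loss of free rank by the number of generators of a cokernel \cite[Lemma 2.1]{PT18}, and our estimate is of the same kind. The related $h$-functions, which are built from sums of ideals instead of colons, have their own continuity and convexity theorems due to Meng and Mukhopadhyay \cite{MM23} and to Meng \cite{Men25}. The latter also treats principal ideals one power at a time with $e$ fixed, and our proof of Theorem B is close to that argument. For a mixed characteristic analogue of the principal case, see \cite[Section 8.3]{CFM+26}.

In the last section we recover two results of \cite{BST13} on regular rings: the constant in Theorem A is optimal for $s(R,f^t)$, and $s(R_\fp,f^t)$ is lower semi-continuous in $\fp$. The comparison with minimal log discrepancies in \cite{BST13} is independent of continuity, and we do not revisit it.

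\section{Splitting numbers of a triple}
\label{sec.Setup}

Let $(R,\fm,k)$ be a Noetherian $F$-finite normal local domain of characteristic $p>0$ and dimension $d$. Fix an effective $\mathbb{R}$-divisor $\Delta$ on $\Spec R$ and an ideal $\fa\neq 0$. We write $[k:k^p]=p^\alpha$ and $q=p^e$. The module $F^e_*R$ is $R$ with $r\in R$ acting as $r^q$.

For an $R$-linear map $\varphi$ with source $F^e_*R$ and for $g\in R$, let $\varphi\cdot g$ be the map $x\mapsto\varphi(gx)$. The submodule
\[
\sC_e=\Hom_R\bigl(F^e_*R(\lceil (q-1)\Delta\rceil),R\bigr)\subseteq\Hom_R(F^e_*R,R)
\]
is stable under these operations. Write $\sC_e\cdot\fa^n$ for the submodule consisting of finite sums of maps $\varphi\cdot g$ with $\varphi\in\sC_e$ and $g\in\fa^n$.

\begin{definition}[\cite{BST12}]
For an integer $n\geq0$, let $a_e(n)$ be the largest $a$ for which there is a surjection $(\varphi_1,\dots,\varphi_a)\colon F^e_*R\to R^{\oplus a}$ with every $\varphi_i\in\sC_e\cdot\fa^n$. Such a surjection splits, so this is also the largest rank of a free summand whose projections lie in $\sC_e\cdot\fa^n$. The \emph{$F$-signature} of the triple is
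\[
s(R,\Delta,\fa^t)=\lim_{e\to\infty}\frac{a_e(\lceil t(q-1)\rceil)}{q^{d+\alpha}}.
\]
\end{definition}

The limit exists by \cite[Theorem 3.11]{BST12}, although our proofs do not depend on this; see Remark~\ref{rem.General}.

With $e$ fixed, consider the finite dimensional $k$-vector space $V=\Hom_R(F^e_*R,k)$. Let $W_n\subseteq V$ be the image of $\sC_e\cdot\fa^n$ under reduction modulo $\fm$.

\begin{lemma}\label{lem.Dimension}
We have $a_e(n)=\dim_k W_n$.
\end{lemma}

\begin{proof}
By Nakayama's lemma, $(\varphi_1,\dots,\varphi_a)$ is surjective if and only if the image of its reduction lies in no hyperplane of $k^{\oplus a}$. This says that the reductions of the $\varphi_i$ are linearly independent.
\end{proof}

Finally, for a non-zero $f\in R$ put
\[
h_e=\ell_R\bigl(R/(\fm^{[q]}+\langle f\rangle)\bigr).
\]
Then $h_e=O(q^{d-1})$. Indeed, if $\fm$ has $\nu$ generators then $\fm^{\nu q+1}\subseteq\fm^{[q]}$, and for $f\in\fm$ the Hilbert--Samuel polynomial of $R/\langle f\rangle$ has degree $d-1$. The limit of $h_e/q^{d-1}$ exists \cite[Theorem 1.8]{Mon83} and is by definition $\ehk(R/\langle f\rangle)$. If $f$ is a unit, then $h_e=0$ and we take this multiplicity to be $0$.

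\section{Continuity and convexity}
\label{sec.Main}

The argument is visible in the example $R=k[[x,y]]$ with $k$ perfect, $\Delta=0$ and $\fa=\fm$. The space $V$ has a basis dual to the monomials $x^iy^j$ with $0\leq i,j<q$, and $W_n$ is spanned by the basis vectors with $i+j\leq 2q-2-n$. Passing from $W_n$ to $W_{n+1}$ deletes one diagonal of a $q\times q$ square. A diagonal has no more points than the side $i=0$, and that side spans the kernel of multiplication by $x$. Rank--nullity makes this comparison for any triple.

\begin{theorem}\label{thm.Lipschitz}
Let $R$ be an $F$-finite normal local domain, $\Delta$ an effective $\mathbb{R}$-divisor on $\Spec R$, and $f$ a non-zero element of an ideal $\fa\subseteq R$. For all real numbers $0\leq t\leq u$,
\[
0\leq s(R,\Delta,\fa^t)-s(R,\Delta,\fa^u)\leq (u-t)\,\ehk(R/\langle f\rangle).
\]
In particular, $t\mapsto s(R,\Delta,\fa^t)$ is continuous on $[0,\infty)$.
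\end{theorem}

\begin{proof}
Define $T\colon V\to V$ by $T\lambda=\lambda\cdot f$. Its kernel is the $k$-dual of $F^e_*\bigl(R/(\fm^{[q]}+\langle f\rangle)\bigr)$, and so has dimension $q^\alpha h_e$. Since $f\in\fa$, we have $TW_n\subseteq W_{n+1}\subseteq W_n$. Lemma~\ref{lem.Dimension} and rank--nullity give
\begin{equation}\label{eq.Step}
0\leq a_e(n)-a_e(n+1)\leq\dim_k(W_n/TW_n)=\dim_k(W_n\cap\ker T)\leq q^\alpha h_e.
\end{equation}
Sum over the integers $n$ with $\lceil t(q-1)\rceil\leq n<\lceil u(q-1)\rceil$. There are at most $(u-t)q+1$ of them, so
\[
0\leq\frac{a_e(\lceil t(q-1)\rceil)-a_e(\lceil u(q-1)\rceil)}{q^{d+\alpha}}
\leq\Bigl(u-t+\frac1q\Bigr)\frac{h_e}{q^{d-1}}.
\]
Now let $e\to\infty$.
\end{proof}

In the example above, $s(R,\fm^t)=1-t^2/2$ on $[0,1]$, so convexity can fail for an ideal with two generators. For a principal ideal it can be read off from \eqref{eq.Step}.

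\begin{theorem}\label{thm.Convex}
Let $R$ and $\Delta$ be as in Theorem~\ref{thm.Lipschitz}, and let $0\neq f\in R$. Then $t\mapsto s(R,\Delta,f^t)$ is convex on $[0,\infty)$.
\end{theorem}

\begin{proof}
For $\fa=\langle f\rangle$ we have $W_{n+1}=TW_n$. Hence $a_e(n)-a_e(n+1)=\dim_k(W_n\cap\ker T)$, which is non-increasing in $n$. The piecewise linear extension of $a_e$ to $[0,\infty)$ is therefore convex. By \eqref{eq.Step}, its values at $t(q-1)$ and at $\lceil t(q-1)\rceil$ differ by at most $q^\alpha h_e=O(q^{d+\alpha-1})$. Thus $s(R,\Delta,f^t)$ is the pointwise limit of the convex functions $a_e(t(q-1))/q^{d+\alpha}$.
\end{proof}

\begin{remark}
The Lipschitz constant for triples in \cite[Section 3]{BST13} is the colength $L$ of a system of parameters $f,x_2,\dots,x_d$. Ours is never larger, because
\[
h_e\leq\ell_R\bigl(R/\langle f,x_2^q,\dots,x_d^q\rangle\bigr)\leq q^{d-1}L.
\]
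\end{remark}

\begin{remark}\label{rem.General}
Both proofs remain valid if $s$ and $\ehk$ are defined as upper limits; for the second, note that an upper limit of convex functions is convex. So neither existence theorem quoted in Section~\ref{sec.Setup} carries any of the argument. Moreover, normality serves only to define $\sC_e$. The proofs apply to any $F$-finite local ring, any $F^e_*R$-submodules $\sC_e\subseteq\Hom_R(F^e_*R,R)$, and any $f\in\fa$ with $\dim R/\langle f\rangle<d$. In particular they cover the Cartier subalgebras of \cite{BST12}.
\end{remark}

\section{Sharpness and semi-continuity for regular rings}
\label{sec.Regular}

We now take $\Delta=0$ and $\fa=\langle f\rangle$, and identify $F^e_*R$ with $R^{1/q}$. We use Kunz's theorem \cite{Kun69,Kun76}: if $R$ is an $F$-finite regular local ring, then $R^{1/q}$ is free of rank $q^{d+\alpha}$. The next statement is the formula of \cite[Section 4]{BST13}, written as a rank.

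\begin{proposition}\label{prop.Rank}
Let $R$ be an $F$-finite regular local ring, $0\neq f\in R$ and $n\geq 0$. Then $q^{d+\alpha}s(R,f^{n/q})$ is the rank of multiplication by $f^{n/q}$ on $R^{1/q}\otimes_Rk$.
\end{proposition}

\begin{proof}
As $R^{1/q}$ is free, $W_0=V$. So $a_e(n)$ is the rank of $T^n$, which is the transpose of the map in the statement. Since $R^{1/pq}$ is a direct sum of $p^{d+\alpha}$ copies of $R^{1/q}$ as an $R^{1/q}$-module, it follows that $a_{e+1}(pn)=p^{d+\alpha}a_e(n)$. For $t=n/q$, the ratio $a_c(tp^c)/p^{c(d+\alpha)}$ is thus the same for all $c\geq e$. The integers $tp^c$ and $\lceil t(p^c-1)\rceil$ differ by at most $t$, so by \eqref{eq.Step} this ratio tends to $s(R,f^t)$.
\end{proof}

Taking $n=1$ gives
\[
\frac{s(R,f^0)-s(R,f^{1/q})}{1/q}=\frac{\dim_k\ker T}{q^{d+\alpha-1}}=\frac{h_e}{q^{d-1}}\longrightarrow\ehk(R/\langle f\rangle).
\]
Hence the constant in Theorem~\ref{thm.Lipschitz} cannot be lowered for $s(R,f^t)$, as was found in \cite[Section 4]{BST13}. The description by ranks also yields the main result of \cite[Section 5]{BST13}. Semi-continuity is now known far beyond regular rings \cite{Pol18,PT18}.

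\begin{corollary}
Let $R$ be an $F$-finite regular ring, $f\in R$ and $t\geq0$. Then $\fp\mapsto s(R_\fp,f^t)$ is lower semi-continuous on $\Spec R$.
\end{corollary}

\begin{proof}
Working on one connected component, we may assume that $R$ is a domain. We may also assume $f\neq0$, as the function is otherwise constant. Multiplication by $f^{n/q}$ is an endomorphism of the locally free module $R^{1/q}$, which has constant rank. The rank of this endomorphism on the fibre at $\fp$ is lower semi-continuous, because the non-vanishing of a minor is an open condition. By Proposition~\ref{prop.Rank}, so is $\fp\mapsto s(R_\fp,f^{n/q})$. Theorem~\ref{thm.Lipschitz} gives
\[
s(R_\fp,f^t)=\sup_{n/q\,\geq\, t}s(R_\fp,f^{n/q}),
\]
and a supremum of lower semi-continuous functions is lower semi-continuous.
\end{proof}

\end{document}
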